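\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uEqTens}{\underline{\mathsf{Aut}}_\otimes}
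\newcommand{\uEqBr}{\underline{\mathsf{Aut}}_\otimes^{\mathsf{br}}}
\newcommand{\Bim}[1]{{}_A#1_A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the symmetry breaking criterion\\ for anyon condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite symmetry group $G$ of a topological order can survive the condensation of a connected \'etale algebra $A$ only if $A$ is $G$-equivariant.
Bischoff, Jones, Lu, and Penneys identified the equivariant structures on $A$ with the splittings of a group extension built from the induced algebra $I(A)$.
We give a one-page proof of their theorem from the definitions.
Adjunction and connectedness list all algebra endomorphisms of $I(A)$, and both the extension and its splittings are read off from one composition formula.
We also give short proofs of their two companion theorems, on the symmetry of the condensed phase and on gauging, by writing the defects of the condensed phase as the intersection of two tensor categories of bimodules.
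\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When bosonic anyons condense in a two-dimensional topological phase, they become part of the vacuum of a new phase.
A global symmetry which acts on these anyons need not act consistently on the new vacuum, and in that case the transition has to break it.
This constraint has no counterpart in Landau theory, and it does not depend on the microscopic Hamiltonian.

Bischoff, Jones, Lu, and Penneys \cite{BJLP} made the constraint precise.
The anyons form a non-degenerate braided fusion category $\cC$, the condensate is a connected \'etale algebra $A\in\cC$, and the anyons of the new phase form the category $\cC_A^\loc$ of local modules \cite{Kong}.
The symmetry is a categorical action of a finite group $G$ on $\cC$.
It acts on the new vacuum when $A$ is given a \emph{$G$-equivariant algebra structure}, i.e., a coherent family of algebra isomorphisms $\lambda^g:g(A)\to A$.

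In this article, we give simpler proofs of the three theorems of \cite{BJLP}, keeping their letters.
The first two describe what an equivariant structure provides.
Write $\uEqBr(\cC|A)$ for the categorical group of pairs $(\alpha,\lambda)$, with $\alpha$ a braided autoequivalence of $\cC$ and $\lambda:\alpha(A)\to A$ an algebra isomorphism.

\begin{thmalpha}[\cite{BJLP}]
\label{thm:A}
Transport of modules defines a monoidal functor $\uEqBr(\cC|A)\to\uEqBr(\cC_A^\loc)$.
The lifts of an action $\uG\to\uEqBr(\cC)$ to $\uEqBr(\cC|A)$ are in bijection with the $G$-equivariant algebra structures on $A$.
Each such structure therefore makes $G$ act on $\cC_A^\loc$.
\end{thmalpha}

\begin{thmalpha}[\cite{BJLP}]
\label{thm:B}
Let $(\cF,\beta)$ be a $G$-crossed braided extension of $\cC$, and let $\lambda$ be a $G$-equivariant algebra structure on $A$.
Let $\cE_g$ consist of the right $A$-modules $(M,r)$ in $\cF_g$ with
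\begin{equation}
\label{eq:glocal}
r=r\circ\beta_{A,M}\circ(\lambda^g\otimes\id_M)\circ\beta_{M,A}.
\end{equation}
Then $\cE=\bigoplus_g\cE_g\subset\cF_A$ is a $G$-crossed braided extension of $\cC_A^\loc$ for the action of Theorem~\ref{thm:A}, and $\cE^G\cong(\cF^G)^\loc_{(A,\lambda)}$ as braided tensor categories.
\end{thmalpha}

The main theorem decides when $\lambda$ exists and classifies the choices.
It involves the algebra $I(A)=\bigoplus_g g(A)$ in the equivariantization $\cC^G$, where $I$ is right adjoint to the forgetful functor.
It requires neither a braiding nor separability.

\begin{thmalpha}[\cite{BJLP}]
\label{thm:C}
Let $G$ act on a tensor category $\cC$, and let $A\in\cC$ be a connected algebra with $g(A)\cong A$ as algebras for all $g\in G$.
The groups of algebra automorphisms of $A$ and $I(A)$ fit into an exact sequence
\begin{equation}
\label{eq:SES}
1\longrightarrow\Aut_\cC(A)\overset{\iota}{\longrightarrow}\Aut_{\cC^G}(I(A))\overset{\pi}{\longrightarrow}G\longrightarrow1,
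\end{equation}
where $\iota(a)=\bigoplus_g g(a)$, and $\pi(f)$ is the unique $g$ for which the component $g(A)\to A$ of $f$ is nonzero.
Taking these components is a bijection from the splittings of \eqref{eq:SES} to the $G$-equivariant algebra structures on $A$.
\end{thmalpha}

The proof in \cite[\S3]{BJLP} works with the matrix entries of an automorphism of $I(A)$.
It shows in turn that each row has one nonzero entry, that $\iota$ and $\pi$ are homomorphisms, that the matrix built from an isomorphism $g(A)\to A$ is multiplicative, and that an identity in three group variables is equivalent to equivariance.
The version for monoidal functors in \cite[\S5]{JMPP} also proceeds by components.

In \S\ref{sec:Obstruction}, we instead regard $I(A)$ as a product of algebras.
Algebra maps into it are given by adjunction, and an algebra map from it to a connected algebra factors through one projection.
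Hence its endomorphisms are the pairs $\pair ga$ with $a:g(A)\to A$ an algebra map, and one line shows that they compose by
$$
\pair ga\circ\pair hb=\pair{gh}{a\circ g(b)\circ\mu_{g,h}^{-1}}.
$$
Every assertion of Theorem~\ref{thm:C} is visible in this formula, so the separate verifications disappear.
The ingredients are old.
That a monoidal adjunction passes to algebras goes back to \cite{Kelly}, the description of endomorphisms of an induced object by pairs is familiar from Clifford theory \cite{Dade}, and our use of connectedness recasts the one in \cite[\S3.1]{BJLP}.
We prove everything that we use for Theorem~\ref{thm:C}.

We prove Theorems~\ref{thm:A} and~\ref{thm:B} in \S\ref{sec:Induced}.
The algebra $A$ can cross a defect in two ways, and each way embeds $\cF_A$ in the category of $A$-bimodules.
The category $\cE$ is the intersection of the two images, so it inherits their tensor product and $G$-action.
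We use coequalizers where \cite[\S4]{BJLP} uses separability idempotents.
This removes their calculation for the tensorator and reduces their calculation for the braiding to two lines.
The intersection also gives a quick proof that every $\cE_g$ is nonzero, a point not spelled out in \cite[\S4.3]{BJLP}.

This intersection is a graded form of the ambichiral system of B\"ockenhauer, Evans, and Kawahigashi \cite{BEK1,BEK2}, and the descent of the braiding follows the ungraded argument of Pareigis \cite{Pareigis}.
The two inductions in the $G$-crossed setting are due to Nojima \cite{Nojima} and Oikawa \cite{Oikawa}, and the latter also constructs the $G$-action on bimodules.
Twisted local modules are defined by comparing two half-braidings in \cite{GRW}.
See \cite{GLM} for another treatment of Theorem~\ref{thm:B}, and \cite{Wang} for an extension to non-invertible gauging.

Finally, in \S\ref{sec:Examples}, we apply the composition formula to the toric code, and we show that connectedness and non-degeneracy cannot be dropped where we use them.

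\section{Categorical actions, bimodules, and gauging}

We fix notation here; a general reference is \cite{EGNO}.
Categories and functors are $\bbC$-linear, and $G$ is a finite group with identity $e$.
Only \S\ref{sec:Actions} is needed for Theorem~\ref{thm:C}.

\subsection{Categorical actions and equivariant algebras}
\label{sec:Actions}

\begin{nota}
We suppress associators, unitors, and the tensorators of tensor functors.
An \emph{action} of $G$ on a tensor category $\cC$ is a monoidal functor $\uG\to\uEqTens(\cC)$.
It consists of tensor autoequivalences $g$ and an associative family of monoidal natural isomorphisms $\mu_{g,h}:g\circ h\Rightarrow gh$.
As in \cite{BJLP}, we normalize so that $e=\id_\cC$ and $\mu_{g,e}=\mu_{e,g}=\id$.
Algebra maps preserve units.
An algebra $(A,m,i)$ is \emph{connected} if $\cC(1\to A)$ is one-dimensional.
\end{nota}

\begin{defn}
An object of the \emph{equivariantization} $\cC^G$ is an object $X\in\cC$ with isomorphisms $\lambda^g:g(X)\to X$ such that
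\begin{equation}
\label{eq:Equivariant}
\lambda^{gh}\circ\mu_{g,h}=\lambda^g\circ g(\lambda^h)
\qquad\qquad\forall g,h\in G.
\end{equation}
This forces $\lambda^e=\id$.
A morphism $(X,\lambda)\to(Y,\kappa)$ is a map $f:X\to Y$ with $f\circ\lambda^g=\kappa^g\circ g(f)$, and the tensor product is $(X\otimes Y,\lambda^g\otimes\kappa^g)$.
Thus an algebra in $\cC^G$ is an algebra in $\cC$ with a \emph{$G$-equivariant algebra structure}, i.e., with algebra isomorphisms $\lambda^g$ satisfying \eqref{eq:Equivariant}.
\end{defn}

\begin{defn}
For $X\in\cC$, let $I(X):=\bigoplus_g g(X)$, with projections $p_g$ and with the equivariant structure $\nu$ given by
\begin{equation}
\label{eq:nu}
p_{gh}\circ\nu^g=\mu_{g,h}\circ g(p_h).
\end{equation}
For an algebra $A$, we give $I(A)$ the componentwise multiplication and unit.
It is an algebra in $\cC^G$, and its underlying algebra in $\cC$ is the product of the algebras $g(A)$.
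\end{defn}

\subsection{Bimodules and condensation}
\label{sec:Bimodules}

Let $A$ be an algebra in a fusion category $\cF$.
The bimodules $(M,\ell,r)$ form a monoidal category $\Bim\cF$, in which $q:M\otimes N\to M\otimes_AN$ is the coequalizer of $r_M\otimes\id$ and $\id\otimes\ell_N$.
Since $q$ and its iterates are epimorphisms, an identity between maps of tensor products in $\cF$ passes to the maps they induce on tensor products over $A$.

Suppose a half-braiding $c_X:A\otimes X\to X\otimes A$ makes $A$ a commutative algebra in the center $\cZ(\cF)$.
The usual tensor structure on the category $\cF_A$ of right modules comes from identifying it with the full subcategory of bimodules satisfying
\begin{equation}
\label{eq:Central}
\ell=r\circ c_M.
\end{equation}
This subcategory contains $A$ and is closed under direct sums and summands.
It is closed under $\otimes_A$ because
$$
q\circ(\ell_M\otimes\id)=q\circ(\id\otimes\ell_N)\circ(c_M\otimes\id)=q\circ(\id\otimes r_N)\circ c_{M\otimes N}.
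$$
If $\cF$ has a braiding $\beta$ and $A$ is commutative, the \emph{local} modules are the bimodules satisfying \eqref{eq:Central} for both $c=\beta_{A,-}$ and $c=\beta_{-,A}^{-1}$.
They form the \emph{condensation} $\cF_A^\loc$, whose braiding is induced by $\beta$ \cite{Pareigis}.

The following standard results involve no group action.
We need them only to see that $\cE$ is a fusion category and that its grading is faithful.

\begin{fact}
\label{fact:Standard}
Let $A$ be a connected separable algebra in a fusion category $\cF$.
\begin{enumerate}[(1)]
\item
$\Bim\cF$ is a fusion category \cite[Ch.~7 and 9]{EGNO}.
A full subcategory of a fusion category which contains the unit and is closed under sums, summands, and tensor products is closed under duals \cite[\S4.11]{EGNO}.
\item
For $Z\in\cZ(\cF)$, let $\Phi(Z)$ be the free right module $Z\otimes A$, on which $A$ acts from the left by crossing $Z$ with the half-braiding of $Z$ and then multiplying.
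Then $\Phi:\cZ(\cF)\to\Bim\cF$ is a tensor functor, and every simple bimodule is a summand of some $\Phi(Z)$.
Indeed, $\Phi$ lifts to an equivalence of centers \cite{Schauenburg}, and an object $S$ of a fusion category is a summand of the central object $\bigoplus_{T\text{ simple}}T\otimes S\otimes T^*$ \cite[\S9.2]{EGNO}.
\item
If $\cF$ is non-degenerately braided, the braiding and its reverse give an equivalence $\cF\boxtimes\cF^{\mathrm{rev}}\cong\cZ(\cF)$ \cite[\S8.20]{EGNO}.
\end{enumerate}
\end{fact}

\subsection{Crossed braidings and gauging}

\begin{defn}[{\cite[\S8.24]{EGNO}}]
\label{defn:Crossed}
A \emph{$G$-crossed braided extension} of a braided fusion category $\cC$ is a graded fusion category $\cF=\bigoplus_g\cF_g$, with $\cF_e=\cC$ and all $\cF_g\neq0$, equipped with the following data.
There is an action of $G$ with $k(\cF_g)\subset\cF_{kgk^{-1}}$, and there are natural isomorphisms $\beta_{X,Y}:X\otimes Y\to g(Y)\otimes X$ for $X\in\cF_g$ which extend the braiding of $\cC$.
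For $X\in\cF_g$, $Y\in\cF_h$, $Z\in\cF$, and $k\in G$, one requires
\begin{align}
\beta_{X,Y\otimes Z}&=(\id\otimes\beta_{X,Z})\circ(\beta_{X,Y}\otimes\id),
\label{eq:X1}\\
\beta_{X\otimes Y,Z}&=(\mu_{g,h}\otimes\id)\circ(\beta_{X,h(Z)}\otimes\id)\circ(\id\otimes\beta_{Y,Z}),
\label{eq:X2}\\
(\mu_{k,g}\otimes\id)\circ k(\beta_{X,Z})&=(\mu_{kgk^{-1},k}\otimes\id)\circ\beta_{k(X),k(Z)}.
\label{eq:X3}
\end{align}
The \emph{gauging} is the braided category $\cF^G$.
The braiding of an equivariant object $X=\bigoplus_gX_g$ with $(Y,\kappa)$ is
\begin{equation}
\label{eq:GaugedBraiding}
\bigoplus_g(\kappa^g\otimes\id)\circ\beta_{X_g,Y}.
\end{equation}
\end{defn}

\section{The obstruction to an equivariant algebra structure}
\label{sec:Obstruction}

In this section, $G$ acts on a tensor category $\cC$, and $(A,m,i)\in\cC$ is a connected algebra.

\subsection{Algebra maps into and out of \texorpdfstring{$I(A)$}{I(A)}}

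\begin{lem}
\label{lem:Into}
Let $(B,\kappa)$ be an algebra in $\cC^G$ and $\varphi:B\to A$ an algebra map in $\cC$.
There is a unique algebra map $f:B\to I(A)$ in $\cC^G$ with $p_e\circ f=\varphi$, and it is given by
\begin{equation}
\label{eq:Mate}
p_g\circ f=g(\varphi)\circ(\kappa^g)^{-1}.
\end{equation}
\end{lem}
\begin{proof}
Since $p_g\circ\nu^g=g(p_e)$, equivariance forces \eqref{eq:Mate}.
Conversely, each map in \eqref{eq:Mate} is a composite of algebra maps, so together they define an algebra map $f$ into the product.
It is equivariant because, by \eqref{eq:Equivariant}, naturality of $\mu$, and \eqref{eq:nu},
\[
p_{gh}\circ f\circ\kappa^g
=gh(\varphi)\circ\mu_{g,h}\circ g(\kappa^h)^{-1}
=\mu_{g,h}\circ g(p_h\circ f)
=p_{gh}\circ\nu^g\circ g(f).
\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:OutOf}
Every algebra map $\varphi:I(A)\to A$ in $\cC$ equals $a\circ p_g$ for a unique $g\in G$ and a unique algebra map $a:g(A)\to A$.
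\end{lem}
\begin{proof}
The units $u_h$ of the factors $h(A)$ are orthogonal idempotents with sum $1$ in the ordinary algebra $\cC(1\to I(A))$.
Since $\cC(1\to A)=\bbC$, the map $\varphi$ sends exactly one of them, say $u_g$, to $i$, and the others to $0$.
Multiplication by $u_g$ is the projection of $I(A)$ onto $g(A)$.
As $\varphi$ is multiplicative, it is unchanged by this projection.
Thus $\varphi=a\circ p_g$, where the restriction $a$ of $\varphi$ to $g(A)$ is multiplicative and unital.
Any such factorization has $\varphi\circ u_g=i$, which determines $g$ and hence $a$.
\end{proof}

\subsection{The exact sequence and its splittings}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the two lemmas, the algebra endomorphisms of $I(A)$ in $\cC^G$ correspond bijectively to pairs of an element $g\in G$ and an algebra map $a:g(A)\to A$.
The endomorphism $\pair ga$ is characterized by $p_e\circ\pair ga=a\circ p_g$.
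By \eqref{eq:Mate} and \eqref{eq:nu},
\begin{equation}
\label{eq:Row}
p_g\circ\pair hb=g(b)\circ g(p_h)\circ(\nu^g)^{-1}=g(b)\circ\mu_{g,h}^{-1}\circ p_{gh}.
\end{equation}
So $\pair hb$ is the direct sum over $g$ of the maps $g(b)\circ\mu_{g,h}^{-1}:gh(A)\to g(A)$, and it is invertible exactly when $b$ is.
Composing \eqref{eq:Row} with $a$ gives
\begin{equation}
\label{eq:Product}
\pair ga\circ\pair hb=\pair{gh}{a\circ g(b)\circ\mu_{g,h}^{-1}}.
\end{equation}

The maps in the statement are $\iota(a)=\pair ea$ and $\pi\pair ga=g$.
Both are homomorphisms by \eqref{eq:Product}, and $\iota$ is a bijection onto $\ker\pi$.
The image of $\pi$ is the set of $g$ with $g(A)\cong A$ as algebras, which is $G$ by hypothesis.
Hence \eqref{eq:SES} is exact.

A set-theoretic section of $\pi$ is a map $g\mapsto\pair g{\lambda^g}$, where the $\lambda^g:g(A)\to A$ are arbitrary algebra isomorphisms.
By \eqref{eq:Product}, it is a homomorphism exactly when $\lambda^{gh}=\lambda^g\circ g(\lambda^h)\circ\mu_{g,h}^{-1}$ for all $g,h$.
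This is \eqref{eq:Equivariant}.
\end{proof}

\begin{rem}
The last paragraph applies equally to sections over a subgroup $H\subset G$, so splittings over $H$ are $H$-equivariant algebra structures.
Also, \eqref{eq:Product} gives $\iota(a)\circ\pair g{\lambda^g}\circ\iota(a)^{-1}=\pair g{a\circ\lambda^g\circ g(a)^{-1}}$.
Thus two splittings are conjugate under $\Aut_\cC(A)$ exactly when they define isomorphic algebras in $\cC^G$.
\end{rem}

\section{Induced actions on the condensed theory}
\label{sec:Induced}

From now on, $\cC$ is a non-degenerate braided fusion category, and $A\in\cC$ is connected and \'etale (commutative and separable).
We first let symmetries act on all bimodules, and then restrict to subcategories.

\subsection{The induced action on bimodules and local modules}

For an algebra $A$ in a fusion category $\cF$, let $\uEqTens(\cF|A)$ be the categorical group of pairs $(\alpha,\lambda)$, with $\alpha$ a tensor autoequivalence and $\lambda:\alpha(A)\to A$ an algebra isomorphism.
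The product is $(\alpha,\lambda)(\alpha',\lambda')=(\alpha\circ\alpha',\lambda\circ\alpha(\lambda'))$.
A morphism $(\alpha,\lambda)\to(\alpha',\lambda')$ is a monoidal natural isomorphism $\eta:\alpha\Rightarrow\alpha'$ with $\lambda'\circ\eta_A=\lambda$.
Requiring $\alpha$ to be braided defines $\uEqBr(\cC|A)$.

\begin{lem}
\label{lem:Transport}
There is a monoidal functor $\uEqTens(\cF|A)\to\uEqTens(\Bim\cF)$ under which $(\alpha,\lambda)$ sends $M$ to $\alpha(M)$, with the actions determined by
\begin{equation}
\label{eq:Transport}
\ell_{\alpha(M)}\circ(\lambda\otimes\id)=\alpha(\ell_M),
\qquad\qquad
r_{\alpha(M)}\circ(\id\otimes\lambda)=\alpha(r_M).
\end{equation}
\end{lem}
\begin{proof}
The equivalence $\alpha$ preserves coequalizers, so it is a tensor equivalence from $A$-bimodules to $\alpha(A)$-bimodules.
The isomorphism $\lambda$ identifies the latter with $A$-bimodules, which gives \eqref{eq:Transport}.
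Applying \eqref{eq:Transport} twice gives \eqref{eq:Transport} for the product of the two pairs.
For a morphism $\eta$, the map $\eta_M$ intertwines the $\alpha(A)$- and $\alpha'(A)$-actions along $\eta_A$, so it is an $A$-bimodule map since $\lambda'\circ\eta_A=\lambda$.
All structure maps are induced from $\cF$, and so are the coherence identities among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A braided autoequivalence $\alpha$ takes local $A$-modules to local $\alpha(A)$-modules and preserves the braiding induced by $\beta$.
By naturality of $\beta$, the identification along $\lambda$ does the same.
So Lemma~\ref{lem:Transport} restricts to the desired monoidal functor.

A lift of the action is a choice of an algebra isomorphism $\lambda^g$ for each $g$ such that every $\mu_{g,h}$ is a morphism $(g,\lambda^g)(h,\lambda^h)\to(gh,\lambda^{gh})$.
This condition is \eqref{eq:Equivariant}.
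The coherence axioms of the lift are those of $\mu$, so they impose nothing further.
\end{proof}

\subsection{The induced \texorpdfstring{$G$}{G}-crossed braided extension}

Let $\cF$ and $\lambda$ be as in Theorem~\ref{thm:B}, and set $\cB:=\Bim\cF$.
This fusion category is $G$-graded because $A\in\cF_e$.
As above, $k\mapsto(k,\lambda^k)$ is a monoidal functor $\uG\to\uEqTens(\cF|A)$.
By Lemma~\ref{lem:Transport}, $G$ acts on $\cB$, with $k(\cB_g)\subset\cB_{kgk^{-1}}$.

Define natural isomorphisms $c^\pm_X:A\otimes X\to X\otimes A$ by
$$
c^+_X:=\beta_{A,X},
\qquad\qquad
c^-_X:=\bigl((\lambda^g\otimes\id)\circ\beta_{X,A}\bigr)^{-1}
\qquad\qquad
\forall X\in\cF_g,
$$
extended additively.
By \eqref{eq:GaugedBraiding}, when $X$ is equivariant, these are the braiding and the reverse braiding of $(A,\lambda)$ with $X$ in $\cF^G$.

\begin{lem}
\label{lem:HalfBraidings}
Each of $c=c^\pm$ is a half-braiding which makes $A$ a commutative algebra in $\cZ(\cF)$, and
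\begin{equation}
\label{eq:Invariant}
c_{k(X)}\circ(\lambda^k\otimes\id)=(\id\otimes\lambda^k)\circ k(c_X)
\qquad\qquad\forall k\in G,\ X\in\cF.
\end{equation}
\end{lem}
\begin{proof}
The hexagon identity for $c$, its compatibility with $m$ and $i$, and \eqref{eq:Invariant} are equalities of natural transformations on $\cF$.
Every $X$ is a summand of $I(X)$, so it suffices to check them on equivariant objects $(X,\kappa)$.
There the first three hold because $\cF^G$ is braided and $m,i$ are morphisms in $\cF^G$.
Equation \eqref{eq:Invariant}, composed with $\kappa^k\otimes\id$, says that $c_X$ is a morphism in $\cF^G$.
Finally, $m\circ c^\pm_A=m\circ\beta_{A,A}^{\pm1}=m$.
\end{proof}

Let $\cB^\pm\subset\cB$ be the full subcategory defined by $\ell=r\circ c^\pm_M$.
By \S\ref{sec:Bimodules}, these are graded fusion subcategories, and $\cB^+$ is the tensor category $\cF_A$.
They are $G$-stable, since for $M\in\cB^\pm$, \eqref{eq:Invariant} and \eqref{eq:Transport} give
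$$
r_{k(M)}\circ c^\pm_{k(M)}\circ(\lambda^k\otimes\id)=k(r_M\circ c^\pm_M)=k(\ell_M)=\ell_{k(M)}\circ(\lambda^k\otimes\id).
$$
Condition \eqref{eq:glocal} says that $r\circ c^-_M=r\circ c^+_M$.
Therefore
\begin{equation}
\label{eq:Intersection}
\cE=\cB^+\cap\cB^-.
\end{equation}
In particular, $\cE$ is a graded $G$-stable fusion subcategory of $\cF_A$.
Its trivial component is $\cC_A^\loc$, with the action of Theorem~\ref{thm:A}.

\begin{prop}
\label{prop:Braiding}
The crossed braiding of $\cF$ induces a $G$-crossed braiding on $\cE$.
\end{prop}
\begin{proof}
Let $M\in\cE_g$ and $N\in\cE$, and write $\beta=\beta_{M,N}$.
By \eqref{eq:X2}, $\delta:=\beta_{M\otimes A,N}$ equals $(\beta\otimes\id_A)\circ(\id\otimes c^+_N)$.
Consider the isomorphism
$$
\theta:=(\id\otimes c^-_M)^{-1}\circ\delta:M\otimes A\otimes N\longrightarrow g(N)\otimes A\otimes M.
$$
Naturality of the crossed braiding, together with \eqref{eq:X1} and \eqref{eq:Transport}, gives
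\begin{align*}
\beta\circ(r_M\otimes\id)&=(\id\otimes r_M)\circ\delta=(\id\otimes\ell_M)\circ\theta
&&\text{as }M\in\cB^-,\\
\beta\circ(\id\otimes\ell_N)&=(g(r_N)\otimes\id)\circ(\id\otimes\beta_{M,A})\circ\delta=(r_{g(N)}\otimes\id)\circ\theta
&&\text{as }N\in\cB^+.
\end{align*}
So $\beta$ induces an isomorphism of coequalizers $M\otimes_AN\to g(N)\otimes_AM$.
The two lines agree after composing with $q$, and cancelling $\id\otimes c^+_N$ then leaves
$$
q\circ\beta\circ(\id\otimes r_N)=q\circ(\id\otimes r_M)\circ(\beta\otimes\id_A).
$$
Thus the induced isomorphism is a right module map, i.e., a morphism in $\cE\subset\cF_A$.
Naturality and \eqref{eq:X1}--\eqref{eq:X3} descend from $\cF$ along $q$.
\end{proof}

\begin{prop}
\label{prop:Faithful}
Every $\cE_g$ is nonzero.
\end{prop}
\begin{proof}
The functor $\Phi:\cZ(\cC)\to\Bim\cC=\cB_e$ sends the two copies of $\cC$ in $\cZ(\cC)$ into $\cB^+$ and $\cB^-$, because $(\id\otimes m)\circ(c^\pm_X\otimes\id)=(\id\otimes m)\circ c^\pm_{X\otimes A}$.
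By Fact~\ref{fact:Standard}(2) and (3) for $\cC$, every simple object of $\cB_e$ is then a summand of $P\otimes_AQ$ for some $P\in\cB^+_e$ and $Q\in\cB^-_e$.

Choose nonzero $U\in\cB^+_g$ and $V\in\cB^-_g$, e.g., free modules on a nonzero object of $\cF_g$.
Since $U^*\otimes_AV$ is a nonzero object of $\cB_e$, there are $P$ and $Q$ as above with
$$
0\neq\cB(U^*\otimes_AV\to P\otimes_AQ)\cong\cB(V\otimes_A{}^*Q\to U\otimes_AP).
$$
Hence $V\otimes_A{}^*Q\in\cB^-_g$ and $U\otimes_AP\in\cB^+_g$ share a simple summand, which lies in $\cE_g$ by \eqref{eq:Intersection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:Intersection} and the two propositions, $\cE$ is a $G$-crossed braided extension of $\cC_A^\loc$.

By \eqref{eq:Transport}, an object of $\cB^G$ is a bimodule $M$ together with an equivariant structure $\kappa$ on its underlying object such that
$$
\kappa^k\circ k(\ell)=\ell\circ(\lambda^k\otimes\kappa^k),
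\qquad\qquad
\kappa^k\circ k(r)=r\circ(\kappa^k\otimes\lambda^k).
$$
These equations say that $\ell$ and $r$ are morphisms in $\cF^G$.
So $\cB^G$ has the same objects as the category of $(A,\lambda)$-bimodules in $\cF^G$.
In both categories, the morphisms are the equivariant bimodule maps, and the tensor product is $M\otimes_AN$ with the unique equivariant structure for which $q$ is equivariant.
The two tensor categories thus coincide.

Since $c^\pm$ are the braiding and reverse braiding of $(A,\lambda)$, \eqref{eq:Intersection} shows that $\cE^G$ is exactly the subcategory of local modules.
By \eqref{eq:GaugedBraiding}, the braiding of $M$ with $(N,\kappa)$ is induced on both sides by $\bigoplus_g(\kappa^g\otimes\id)\circ\beta_{M_g,N}$.
\end{proof}

\section{Examples}
\label{sec:Examples}

We first recover two computations of \cite[\S5.2]{BJLP} from \eqref{eq:Product}, and then test the hypotheses.

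\begin{ex}[Toric code]
Let $\mathsf e$ and $\mathsf m$ be the charge and flux of the toric code, and let $A=1\oplus\mathsf e$.
Then $\Aut_\cC(A)=\{\pm1\}$, acting by a sign on $\mathsf e$.
Let the generator $g$ of $\bbZ_2$ act by the identity functor, with $\mu_{g,g}$ the monodromy with an anyon $x$.
By \eqref{eq:Product}, $\pair g{\pm1}^2=\iota(\mu_{g,g}^{-1})$.
For $x=\mathsf m$ this is $\iota(-1)$, so the extension is $\bbZ_4$ and the symmetry must break.
For $x=\mathsf e$ it is the identity, so the extension is $\bbZ_2\times\bbZ_2$ and there are two equivariant structures.
\end{ex}

\begin{ex}[Connectedness]
Let $\bbZ_2$ act trivially on $\mathsf{Vec}$, and let $A=\bbC\times\bbC$.
Then $I(A)$ is the algebra of functions on two free orbits, which has $8$ equivariant automorphisms.
Since $|\Aut(A)|\cdot|G|=4$, Theorem~\ref{thm:C} fails for this disconnected algebra.
\end{ex}

\begin{ex}[Non-degeneracy]
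Let $\cC=\mathsf{Rep}(\bbZ_2)$ and $\cF=\cC\boxtimes\mathsf{Vec}(\bbZ_2)$, with the trivial action and the usual symmetric braiding.
Let $A=1\oplus\mathrm{sgn}$ be the algebra of functions on $\bbZ_2$, and for $g\neq e$ let $\lambda^g$ be its nontrivial automorphism.
Then \eqref{eq:glocal} forces $\mathrm{sgn}$ to act by zero on $M$.
Hence so does $\mathrm{sgn}\otimes\mathrm{sgn}\cong1$, and $\cE_g=0$.
So non-degeneracy cannot be dropped from Proposition~\ref{prop:Faithful}, the only place where it was used.
\end{ex}

\end{document}
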